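\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Geodesic motions and a curvature integral]{Geodesic motions on hyperbolic $3$-manifolds and a curvature integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Allout, Boukholkhal, Messaci and Zeghib that there is no geodesic motion on a closed hyperbolic $3$-manifold. Their proof is a reduction to Zeghib's theorem on geodesic foliations. Ours uses one Jacobian formula twice: first for the field generating the motion, then for a second unit field orthogonal to it. In the last part, we extend the theorem to fields of class $C^1$.
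\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A unit vector field $V$ on a closed Riemannian manifold $M$ prescribes an initial velocity for a free particle at each point. After time $t$, the particle that left $p$ is at
\[
F_t(p)=\exp_p(tV(p)).
\]
Allout, Boukholkhal, Messaci and Zeghib \cite{ABMZ} ask when these particles can avoid one another at all times.

\subsubsection{Definition}
Following \cite{ABMZ}, we call $V$ \textbf{collision-free}, and $(F_t)$ a \textbf{geodesic motion}, if every $F_t$, $t\in\R$, is injective. The motion is \textbf{stationary} if $\nabla_VV=0$.

\subsection{Hyperbolic manifolds}
Flat tori and odd-dimensional round spheres have geodesic motions. Our subject is the non-existence theorem \cite[Theorem 1.6]{ABMZ}, which we prove in the following form.

\begin{theorem}\label{main}
On a closed hyperbolic $3$-manifold, no unit vector field of class $C^1$ is collision-free.
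\end{theorem}

The proof in \cite{ABMZ} has three stages. Volume growth shows that $\nabla V$ has eigenvalues $\pm1$ on $V^\perp$. A computation with the connection coefficients of a moving frame and three curvature identities then shows that the motion is stationary. Finally, stationary motions are excluded by quoting Zeghib's theorem on geodesic foliations \cite{Zeghib}.

We keep the first stage. We replace the frame computation by differentiating one orthogonality relation in Minkowski space. The main simplification is that Zeghib's theorem is no longer needed. The Jacobian formula of the first stage gives
\[
\int_M\det\bigl(\nabla W|_{W^\perp}\bigr)=-\vol(M)
\]
for \emph{every} unit field $W$. If $N$ is a unit field orthogonal to $V$ and to its $+1$-eigendirection, we show that the integrand for $W=N$ vanishes identically.

\subsection{Regularity}
The argument of \cite{ABMZ} takes two derivatives of $V$. Section \ref{C2} is a complete proof for $C^2$ fields, so it alone recovers their result. Section \ref{C1} is a supplement that covers $C^1$ fields. Merely continuous fields are treated neither by the proof in \cite{ABMZ} nor here.

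\subsection{AI declaration}
The arguments and the text of this note were produced by an AI system.

\section{Further comments and results}

\subsection{Geodesic foliations}
If $\nabla_VV=0$, then $F_t$ is the flow of $V$ and is therefore injective. So the differentiable case of Zeghib's theorem becomes a consequence of Theorem \ref{main}.

\begin{corollary}[Zeghib]
On a closed hyperbolic $3$-manifold, no $C^1$ unit vector field has all its orbits geodesic.
\end{corollary}

The result of \cite{Zeghib} also covers continuous foliations, which we do not recover.

\subsection{Origin of the ingredients}
Proposition \ref{spectrum} is \cite[Proposition 5.2]{ABMZ}. Equation \eqref{riccati} is \cite[Lemma 5.3]{ABMZ} written for $-V$, and the idea of evaluating it at an extremum is also theirs. Only its derivation here is different.

The integral formula of Lemma \ref{integral} is classical. For unit normals to foliations it is due to Asimov \cite{Asimov} and Brito--Langevin--Rosenberg \cite{BLR}, and the proof by moving points along the field follows Milnor \cite{Milnor}. Godoy and Salvai \cite{GS} relate the endpoint maps of a geodesic foliation of $\Hy^3$ to its stable and unstable Jacobi fields. The contraction argument in Lemma \ref{horocycle} is standard in hyperbolic dynamics, and we claim no novelty for its use on geodesic foliations. All the lemmas we use are proved below.

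\section{Geodesic motions on closed hyperbolic $3$-manifolds}\label{C2}

Write $M=\Gamma\backslash\Hy^3$, where $\Hy^3$ is the upper sheet of $\{\ip pp=-1\}$ in Minkowski space $\R^{1,3}$. A vector field on $M$ is a $\Gamma$-equivariant map $W:\Hy^3\to\R^{1,3}$ with $\ip{W(p)}{p}=0$. Its ordinary and covariant derivatives are related by
\begin{equation}\label{gauss}
dW(Z)=\nabla_ZW+\ip ZW\,p .
\end{equation}
If $W$ is unit, then $\nabla W$ takes its values in the plane $W^\perp\subset T_p\Hy^3$. We denote by $A_W$ the endomorphism $Z\mapsto\nabla_ZW$ of this plane.

\subsection{The Jacobian formula}

\begin{lemma}\label{integral}
Let $W$ be a $C^1$ unit vector field on $M$, and let $F_t^W(p)=\exp_p(tW(p))$. Then
\begin{equation}\label{jac}
\Jac F_t^W=\det(\cosh t\,\Id+\sinh t\,A_W),
\end{equation}
and
\begin{equation}\label{int}
\int_M\det A_W=-\vol(M).
\end{equation}
\end{lemma}

\begin{proof}
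We have $F_t^W(p)=\cosh t\;p+\sinh t\;W$. Parallel transport along this geodesic fixes the vectors of $W^\perp$ and sends $W$ to $W_t=\sinh t\;p+\cosh t\;W$. By \eqref{gauss}, $dF_t^W$ acts on $W^\perp$ as $\cosh t\,\Id+\sinh t\,A_W$, and it sends $W$ into $W_t+W^\perp$. This gives \eqref{jac}.

For \eqref{int}, we may pass to a double cover and assume that $M$ is oriented. The map $F_t^W$ is homotopic to the identity, so it has degree one. Hence
\[
\vol(M)=\int_M\Jac F_t^W=\int_M\bigl(\cosh^2t+\cosh t\sinh t\,\tr A_W+\sinh^2t\,\det A_W\bigr).
\]
Adding these identities for $t=1$ and $t=-1$ gives \eqref{int}.
\end{proof}

Suppose from now on that $V$ is a collision-free $C^1$ unit field on $M$.

\begin{proposition}\label{spectrum}
At every point, the eigenvalues of $A_V$ are $1$ and $-1$.
\end{proposition}

\begin{proof}
Since $F_t$ is injective, a change of variables gives $\int_M|\Jac F_t|\le\vol(M)$. By \eqref{jac},
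\[
\int_M|\det(\Id+\tanh t\,A_V)|\le\frac{\vol(M)}{\cosh^2t}.
\]
Letting $t\to\pm\infty$, we get $\det(\Id\pm A_V)=0$ everywhere.
\end{proof}

This is the only property of $V$ that we will use, and it passes to finite covers. On a suitable finite cover, which we still call $M$, there are unit fields $X,Y,N$ in $V^\perp$ with
\[
\nabla_XV=X,\qquad \nabla_YV=-Y,\qquad \ip NX=0 .
\]
They are of class $C^{r-1}$ if $V$ is $C^r$. The frame $(V,X,N)$ is orthonormal, and $\ip YN\neq0$ everywhere because $Y$ is not collinear with $X$.

\subsection{The map to the light cone}
Define
\[
b=\ip{\nabla_VV}{N},\qquad u=p+V,\qquad n=N+b\,p .
\]
The vector $u$ is null, and represents the future endpoint of the trajectory of $p$. By \eqref{gauss},
\[
du(X)=2X,\qquad du(Y)=0,\qquad du(V)=u+\nabla_VV .
\]
Since $\nabla_VV\in bN+\R X$, it follows that
\begin{equation}\label{image}
\ker du=\R Y,\qquad \im du=\Span(X,\;u+bN).
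\end{equation}
Now $\ip pu=-1$ and $\ip Nu=0$, so $n$ is orthogonal to both $X$ and $u+bN$. Thus the $1$-form $\ip{n}{du}$ is zero.

\begin{lemma}\label{b}
If $V$ is $C^2$, then $b=0$.
\end{lemma}

\begin{proof}
Taking the exterior derivative of $\ip n{du}=0$ gives
\[
\ip{dn(Y)}{du(Z)}=\ip{dn(Z)}{du(Y)}=0\qquad\text{for all }Z .
\]
By \eqref{image}, the vector $dn(Y)=dN(Y)+Y(b)\,p+b\,Y$ is therefore orthogonal to $u+bN$. So is its first term, because $\ip{dN(Y)}{N}=0$ and $\ip{dN(Y)}{u}=-\ip{N}{du(Y)}=0$. The other two terms give
\begin{equation}\label{riccati}
Y(b)=\ip YN\,b^2 .
\end{equation}
Since $\ip YN\ne0$, the function $b$ vanishes at its maximum and at its minimum on $M$.
\end{proof}

\subsection{The Jacobian formula for the normal field}

\begin{proof}[Proof of Theorem \ref{main} for $C^2$ fields]
By Lemma \ref{b}, $\nabla_VV\in\R X$, and by definition $\nabla_XV=X$. So every $Z\in N^\perp=\Span(V,X)$ satisfies
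\[
\ip{\nabla_ZN}{V}=-\ip{N}{\nabla_ZV}=0 .
\]
The image of $A_N$ thus lies in the line $\R X$, and $\det A_N=0$ everywhere. This contradicts \eqref{int} for the $C^1$ unit field $W=N$.
\end{proof}

\section{Geodesic motions of class $C^1$}\label{C1}

Now let $V$ be only $C^1$. Everything before Lemma \ref{b} remains valid, but $X,Y,N$ and $b$ are only continuous. We use the constant rank theorem for $C^1$ maps in place of their derivatives. By \eqref{image}, $u$ is locally a submersion onto a $C^1$ surface, and its fibres are $C^1$ curves tangent to $Y$. In the same way, the fibres of $w=p-V$ are $C^1$ curves tangent to $X$.

\begin{lemma}\label{stationary}
We have $b=0$. Moreover, $\nabla_VV=0$.
\end{lemma}

\begin{proof}
Suppose that $|b|$ has a positive maximum at $p_0$, and put $b_0=b(p_0)$ and $n_0=n(p_0)$. Let $c(s)$ parametrize the fibre of $u$ through $c(0)=p_0$, with $c'(0)=Y$. For small $s$, the image of $du$ at $c(s)$ is the tangent plane of the image surface at the fixed point $u(p_0)$. It is therefore orthogonal to $n_0$. In particular $n_0\perp X$ at $p=c(s)$, and we can write there
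\[
n_0=\alpha N+\beta p+\gamma V .
\]
As $u$ is constant along $c$, we have $\gamma-\beta=\ip{n_0}{u}=-b_0$. The relations $\ip{n_0}{u+bN}=0$ and $\ip{n_0}{n_0}=1-b_0^2$ then become
\[
\alpha\,b=b_0,\qquad \alpha^2=1+2b_0(\beta-b_0).
\]
Here $\beta(s)=-\ip{n_0}{c(s)}$, so $\beta(0)=b_0$ and $\beta'(0)=-\ip NY\neq0$. Hence $\alpha^2<1$ for some small $s$, which gives $|b(c(s))|>|b_0|$, a contradiction.

Thus $b=0$, that is, $\nabla_VV\in\R X$. Replacing $V$ by $-V$ exchanges $X$ and $Y$ and leaves $\nabla_VV$ unchanged. So $\nabla_VV\in\R X\cap\R Y=\{0\}$.
\end{proof}

Let $E_p\subset\R^{1,3}$ be the linear hyperplane spanned by $p$, $V(p)$ and $X(p)$.

\begin{lemma}\label{horocycle}
Let $c$ be an arc of a fibre of $w$, with $c(0)=p$ and $c'=X\circ c$. Then $u\circ c$ takes its values in $E_p$.
\end{lemma}

\begin{proof}
By Lemma \ref{stationary}, $V(F_t(q))=\sinh t\;q+\cosh t\;V(q)$ for every $q$. Differentiating along $X$, we find that $dF_t$ and $d(V\circ F_t)$ both send $X(q)$ to $e^tX(q)$. So $X(q)$ is a unit $+1$-eigenvector of $A_V$ at $F_t(q)$. By continuity in $t$, we get $X\circ F_t=X$ as maps into $\R^{1,3}$. Therefore $F_{-t}\circ c$ has speed $e^{-t}$, and
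\[
\ip{c'(s)}{c'(0)}=\ip{X(F_{-t}c(s))}{X(F_{-t}c(0))}\qquad\text{for all }t.
\]
The function $(q,q')\mapsto\ip{X(q)}{X(q')}$ is continuous, $\Gamma$-invariant, and equal to $1$ on the diagonal. Since $M$ is compact, it tends to $1$ uniformly as the distance from $q$ to $q'$ tends to $0$. Letting $t\to+\infty$, we obtain $\ip{c'(s)}{c'(0)}=1$.

Thus $c'(s)-c'(0)$ has square norm zero. It is also orthogonal to the null vector $w(c(s))=w(p)$, so it is a multiple of $w(p)$. It follows that $c'$ stays in $E_p$, and hence so do $c$ and $u\circ c=2c-w(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $C^1$ fields]
Since $b=0$, we have $\im du=\Span(X,u)$. The endpoint map $[u]:\Hy^3\to\partial\Hy^3$ therefore has constant rank one, with nonzero derivative along $X$. It sends a neighbourhood of any given point $p_0$ onto an embedded $C^1$ arc $C$.

For each $p$ in this neighbourhood, Lemma \ref{horocycle} shows that a neighbourhood of $[u(p)]$ in $C$ lies on the round circle bounding $E_p\cap\Hy^3$. When $p$ is close to $p_0$, the circles of $p$ and $p_0$ share an arc, so $E_p=E_{p_0}$. Since $p\in E_p$, the hyperplane $E_{p_0}$ then contains an open subset of $\Hy^3$, which is impossible.
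\end{proof}

\begin{thebibliography}{9}

\bibitem{ABMZ}
S. Allout, A. Boukholkhal, L. Messaci and A. Zeghib,
\emph{Riemannian geodesic motions and null foliations},
arXiv:2611.17544 (2026).

\bibitem{Asimov}
D. Asimov,
\emph{Average Gaussian curvature of leaves of foliations},
Bull. Amer. Math. Soc. \textbf{84} (1978), 131--133.

\bibitem{BLR}
F. Brito, R. Langevin and H. Rosenberg,
\emph{Int\'egrales de courbure sur des vari\'et\'es feuillet\'ees},
J. Differential Geom. \textbf{16} (1981), 19--50.

\bibitem{GS}
Y. Godoy and M. Salvai,
\emph{Global smooth geodesic foliations of the hyperbolic space},
arXiv:1411.5701 (2014).

\bibitem{Milnor}
J. Milnor,
\emph{Analytic proofs of the ``hairy ball theorem'' and the Brouwer fixed point theorem},
Amer. Math. Monthly \textbf{85} (1978), 521--524.

\bibitem{Zeghib}
A. Zeghib,
\emph{Sur les feuilletages g\'eod\'esiques continus des vari\'et\'es hyperboliques},
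Invent. Math. \textbf{114} (1993), 193--206.

\end{thebibliography}

\end{document}
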